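\documentclass{amsart}

\usepackage{amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Sharp bounds for integral generators]
{Sharp bounds for integral generators of totally complex number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_K$ be the least Weil height of an algebraic integer that generates the number field $K$. Akhtari, Vaaler and Widmer proved that $g_K\le H(\mu)\,c_K$ whenever $\mu\in O_K$ is not totally real, where $c_K$ is essentially the square root of the root discriminant. We prove that
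\[
g_K\le H(\mu)^{1/2}c_K\quad\text{and}\quad g_K\le\max\bigl\{2H(\mu),\,3H(\mu)^{1/4}c_K\bigr\}.
\]
In every degree divisible by $4$ the second bound is best possible, up to a logarithmic factor, when $H(\mu)\asymp c_K^{\beta}$ for any $0<\beta\le 2$. For a CM-field we lower the exponent $1/4$ to $1/(2e)$, where $e$ is the least index of a proper subfield of the maximal totally real subfield. We show that this exponent is optimal for every $e$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a number field $K$ of degree $d$, with ring of integers $O_K$, discriminant $\Delta_K$ and $s$ complex places. With $H$ denoting the absolute multiplicative Weil height, we set
\[
c_K=\Bigl(\frac2\pi\Bigr)^{s/d}|\Delta_K|^{1/(2d)},\qquad
g_K=\min\bigl\{H(\alpha):\alpha\in O_K,\ K=\Q(\alpha)\bigr\}.
\]
Ruppert \cite{Ru} asked whether $K$ always has a generator of height $O_d(c_K)$. Vaaler and Widmer \cite{VW} showed that
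\begin{equation}\label{real}
g_K\le c_K\quad\text{if $K$ has a real embedding.}
\end{equation}
Bhargava and Vemulapalli \cite{BV} have now answered Ruppert's question positively for all fields; see also \cite{FSW} for a proof under a quasi-Riemann hypothesis, and \cite{BV2} for refinements. The generators found in these three papers need not be algebraic integers, and in fact $g_K/c_K$ is unbounded in each even degree (see Section \ref{exCM}, and \cite{CW} for other lower bounds). For integral generators, Akhtari, Vaaler and Widmer \cite[Theorem 1.2]{AVW} found the following substitute for \eqref{real}.

\begin{theorem}[Akhtari, Vaaler and Widmer]\label{old}
If $\mu\in O_K$ is not totally real, then $g_K\le H(\mu)\,c_K$.
\end{theorem}

Our aim is to find the true dependence of $g_K$ on $H(\mu)$. We first halve the exponent without changing the constant.

\begin{theorem}\label{half}
Let $K$ be a number field, and suppose that $\mu\in O_K$ is not totally real. Then
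\[
g_K\le H(\mu)^{1/2}\,c_K.
\]
\end{theorem}

In a bound of this shape the exponent $1/2$ is optimal in every even degree. However, this is only because $g_K$ can be as large as $H(\mu)$ itself. Our main result separates that obstruction from the rest. By a CM-field we mean a totally complex quadratic extension of a totally real field, and we always denote the latter by $F$. If $F\ne\Q$, we write $e(K)\ge2$ for the least degree of $F$ over one of its proper subfields.

\begin{theorem}\label{main}
Let $K$ be a number field, and suppose that $\mu\in O_K$ is not totally real. Then
\begin{equation}\label{quarter}
g_K\le\max\bigl\{2H(\mu),\ 3H(\mu)^{1/4}c_K\bigr\}.
\end{equation}
If $K$ is a CM-field of degree at least $4$ and $e=e(K)$, then
\begin{equation}\label{refined}
g_K\le\max\bigl\{2H(\mu),\ 3H(\mu)^{1/(2e)}c_K\bigr\}.
\end{equation}
\end{theorem}

The essential case is that of CM-fields, because $g_K\le2c_K$ for all other fields (Lemma \ref{nonCM}). For CM-fields we always have $g_K\le\frac\pi2c_K^2$ by \eqref{boundA} below, so the range of interest is $H(\mu)\ll c_K^2$. The next theorem shows that \eqref{quarter} has the correct exponents throughout this range.

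\begin{theorem}\label{sharp2}
Let $d$ be divisible by $4$ and let $0<\beta\le2$. There are CM-fields $K$ of degree $d$, with $c_K$ arbitrarily large, and integers $\mu\in O_K\setminus F$, such that
\[
H(\mu)\asymp c_K^{\beta}\quad\text{and}\quad
g_K\gg\frac{\max\{H(\mu),\ H(\mu)^{1/4}c_K\}}{(\log H(\mu))^2}.
\]
The implied constants depend only on $d$ and $\beta$.
\end{theorem}

In particular the exponent in \eqref{refined} is optimal for $e=2$. The same is true for all other values of $e$.

\begin{theorem}\label{sharpe}
For each $e\ge3$ there is a constant $A=A(e)$ with the following property. There are CM-fields $K$ of degree $2e$ with $e(K)=e$, and integers $\mu\in O_K\setminus F$ of arbitrarily large height, such that
\[
H(\mu)\le c_K\quad\text{and}\quad g_K\ge\frac{H(\mu)^{1/(2e)}\,c_K}{(\log H(\mu))^{A}}.
\]
\end{theorem}

Since $e(K)$ divides $d/2$, these results and Lemma \ref{nonCM} give a bound in terms of the degree alone.

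\begin{corollary}
Let $d\ge4$ be even, and let $p$ be the least prime factor of $d/2$. For fields of degree $d$, the exponent $1/4$ in \eqref{quarter} may be replaced by $1/(2p)$. If $d/2$ is even or prime, no smaller exponent is possible, even with constants depending on $d$.
\end{corollary}

When $d/2$ is odd and composite, we know only that the best exponent in degree $d$ lies between $1/d$ and $1/(2p)$. We do not know whether the logarithms can be removed from the lower bounds.

Section \ref{examples} describes two families of fields that account for the two terms in \eqref{quarter}, and Section \ref{lemmas} collects lemmas. The remaining four sections contain the proofs of Theorems \ref{half}--\ref{sharpe}, in that order.

\section{Examples}\label{examples}

\subsection{Adjoining one square root}\label{exCM}
This family is taken from \cite[Section 2.3]{AVW}. Let $F$ be totally real of degree $d/2$, let $a$ be an odd prime unramified in $F$, and put $\mu=\sqrt{-a}$ and $K=F(\mu)$. If $\alpha\in O_K\setminus F$, then $\alpha-\bar\alpha=y\mu$ with $0\ne y\in O_F$, so the norm of $\alpha$ is at least $(\sqrt a/2)^d$. As $|\Delta_K|\asymp_d\Delta_F^2a^{d/2}$, we get
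\begin{equation}\label{ex1}
g_K\ge\tfrac12H(\mu),\qquad c_K\asymp_d\Delta_F^{1/d}H(\mu)^{1/2}.
\end{equation}
Fixing $F$ and letting $a\to\infty$ shows that the exponent in Theorem \ref{half} cannot be lowered.

\subsection{Adjoining two square roots}\label{exbi}
Fix a totally real field $k$ of degree $r$, on which implied constants may depend. We write $x_u$ for the image of $x\in k$ under an embedding $u:k\to\R$. Let $B$ be a large prime and let $L\ge1$. Suppose that $b,c\in O_k$ satisfy
\begin{equation}\label{bc}
B\le b_u\le2B,\quad BL^2\le c_u\le2BL^2\ \text{ for all $u$},\qquad (Bbc)\text{ is a squarefree ideal}.
\end{equation}
Then $K=k(\sqrt{-Bb},\sqrt{-Bc})$ is a CM-field of degree $4r$. The conductor-discriminant formula gives $|\Delta_K|\asymp N_{k/\Q}(Bbc)^2$. With $\mu=\sqrt{-Bb}$ we therefore have
\begin{equation}\label{ex2}
H(\mu)\asymp B,\qquad c_K\asymp(B^3L^2)^{1/4},\qquad H(\mu)^{1/4}c_K\asymp(B^2L)^{1/2}.
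\end{equation}
Let $\alpha$ be an integral generator of $K$, and write
\[
4\alpha=x+y\sqrt{bc}+z\sqrt{-Bb}+t\sqrt{-Bc}\qquad(x,y,z,t\in k).
\]
Each of the four terms is a signed sum of conjugates of $\alpha$. Since $(Bbc)$ is squarefree, it follows that $x,y,z,t\in O_k$.

Suppose that $t=0$, so that $yz\ne0$. At one of the two places over $u$ the real part of $4\alpha$ has absolute value at least $BL|y_u|$. At the other, the imaginary part has absolute value at least $B|z_u|$. Hence
\begin{equation}\label{t0}
H(\alpha)^{2r}\gg(B^2L)^r\quad\text{if $t=0$}.
\end{equation}
For arbitrary $t$, the imaginary parts give
\begin{equation}\label{t1}
H(\alpha)^{2r}\gg\prod_u\prod_{\pm}\max\bigl\{1,\ B\,|z_u\pm t_u\sqrt{\gamma_u}|\bigr\},\qquad\gamma=c/b.
\end{equation}
In Section \ref{proofsharp2} we choose $b$ and $c$ so that this product is never much smaller than $(B^2L)^r$ when $t\ne0$.

\section{Lemmas}\label{lemmas}

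A \emph{box} is a product of intervals.

\begin{lemma}\label{box}
Let $k$ be a totally real field of degree $r$, embedded in $\R^r$. Suppose that $|N_{k/\Q}(a-a')|\ge1/Q$ for any two distinct elements $a,a'$ of a set $\mathcal A\subseteq k$. Then a box of volume $V$ contains at most $QV+1$ elements of $\mathcal A$.
\end{lemma}

\begin{proof}
Cut the box into $\lfloor QV\rfloor+1$ equal slices. Each has volume less than $1/Q$, and so contains at most one element.
\end{proof}

From here to the end of Section \ref{proofmain}, the field $K$ is totally complex unless we say otherwise, and places are archimedean. For each place $v$ we fix an embedding $\sigma_v$ inducing it, and we put
\[
\|\xi\|_v=|\sigma_v\xi|,\qquad k_v=\sigma_v^{-1}(\R),\qquad X=c_K^s.
\]
For $0\ne\xi\in O_K$ we have $\prod_v\|\xi\|_v\ge1$ and $H(\xi)^s=\prod_v\max\{1,\|\xi\|_v\}$. We write $S(\xi)$ for the set of places at which $\|\xi\|_v$ is largest.

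The lattice $O_K\subset\C^s$ has covolume $2^{-s}|\Delta_K|^{1/2}$, so Minkowski's theorem takes the following form. It implies in particular that $X\ge1$.

\begin{lemma}\label{mink}
For each place $u$ let $E_u\subset\C$ be the interior of an ellipse with center $0$ and area $\pi r_u^2$, where $\prod_ur_u=X$. Given a place $v$, there is a nonzero $\xi\in O_K$ with $\sigma_u\xi\in E_u$ for $u\ne v$, and with $\sigma_v\xi$ in the closure of $E_v$.
\end{lemma}

The next lemma is essentially \cite[Lemma 3.2]{AVW}.

\begin{lemma}\label{one}
Suppose that $S(\xi)=\{v\}$. If $\xi\notin k_v$, then $K=\Q(\xi)$. If $\xi\in k_v$, then $\Q(\xi)=k_v$ and $[K:k_v]=2$.
\end{lemma}

\begin{proof}
Exactly $[K:\Q(\xi)]$ embeddings take $\xi$ to $\sigma_v\xi$, and the only candidates are $\sigma_v$ and $\bar\sigma_v$.
\end{proof}

Call $K$ \emph{exceptional} if it is totally complex, is not a CM-field, and satisfies $g_K>c_K$. For such a field, apply Lemma \ref{mink} to discs with $r_v=X$ and $r_u=1$ for $u\ne v$. The resulting integer has height at most $c_K$, so it does not generate $K$. By Lemma \ref{one} it generates $k_v$, and $[K:k_v]=2$.

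Let $\rho_v$ be the involution of $K$ fixing $k_v$. The group $\Aut(K)$ permutes the places, the stabilizer of $v$ is $\{1,\rho_v\}$, and $\rho_{\phi v}=\phi\rho_v\phi^{-1}$. No subfield of index $2$ is totally real. Hence for each $v$ there is a place $w$ with $\rho_w\ne\rho_v$, and for any such pair
\begin{equation}\label{third}
\rho_vw\notin\{v,w\},\qquad\rho_wv\notin\{v,w\}.
\end{equation}

\begin{lemma}\label{two}
Let $K$ be exceptional and let $\rho_v\ne\rho_w$. At most one involution $\tau\in\Aut(K)$ interchanges $v$ and $w$. If $S(\xi)\subseteq\{v,w\}$ and $\Q(\xi)\ne K$, then $[K:\Q(\xi)]=2$ and $\xi$ is of one of the following types:
\begin{enumerate}
\item[(I)] $S(\xi)=\{v\}$ and $\Q(\xi)=k_v$;
\item[(II)] $S(\xi)=\{w\}$ and $\Q(\xi)=k_w$;
\item[(III)] $S(\xi)=\{v,w\}$, $\xi\notin k_v\cup k_w$, and $\tau$ exists and fixes $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A second such involution would equal $\tau\rho_v$. Then $\tau$ would commute with $\rho_v$, giving $\rho_w=\tau\rho_v\tau=\rho_v$.

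By Lemma \ref{one} it remains to treat $S(\xi)=\{v,w\}$. An automorphism fixing $\xi$ preserves $S(\xi)$, so $\xi\notin k_v\cup k_w$ by \eqref{third}. Thus each of $v$ and $w$ supplies at most one embedding taking $\xi$ to $\sigma_v\xi$, and $[K:\Q(\xi)]=2$. The involution fixing $\xi$ preserves $\{v,w\}$ and is not $\rho_v$, so it interchanges $v$ and $w$.
\end{proof}

\begin{lemma}\label{nonCM}
If a number field $K$ is not a CM-field, then $g_K\le2c_K$.
\end{lemma}

\begin{proof}
By \eqref{real} we may assume that $K$ is exceptional. Fix $v,w$ with $\rho_v\ne\rho_w$. Let $\mathcal Z$ be the set of nonzero integers of $K$ having absolute value less than $1$ at all other places. Lemma \ref{two} applies to every element of $\mathcal Z$ that does not generate $K$, and we saw above that types I and II occur. By \eqref{third}, elements of $\mathcal Z$ of type I have absolute value less than $1$ at $w$, and those of type II have absolute value less than $1$ at $v$.

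Choose $\xi\in\mathcal Z$ of type I with $\lambda=\|\xi\|_v$ minimal. Choose $\eta\in\mathcal Z$ of type II or III with $\nu=\|\eta\|_w$ minimal. Then $\lambda,\nu>1$, and we claim that
\[
\lambda\nu\le X.
\]
Otherwise $X=r_vr_w$ with $1\le r_v<\lambda$ and $1\le r_w<\nu$. Lemma \ref{mink}, applied to discs with these radii and with radius $1$ elsewhere, gives an element of $\mathcal Z$ of height at most $c_K$. It does not generate $K$, and each of the three types contradicts minimality.

Suppose that $\eta$ has type II. Then $\xi\eta\in\mathcal Z$ has height at most $c_K$ and lies in neither $k_v$ nor $k_w$. So it has type III, which is impossible because $\|\xi\eta\|_w<\nu$. Therefore $\eta$ has type III, and $\tau$ exists. As $\tau\xi\in\mathcal Z$ has type II, we get $\nu\le\lambda$.

If $\nu<2$, take $\alpha=\xi\eta$. Then $S(\alpha)=\{v\}$ and $\alpha\notin k_v$. Thus $\alpha$ generates $K$, and $H(\alpha)^s\le\lambda\nu^2\le2X$.

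If $\nu\ge2$, take $\alpha=\eta\pm\xi$, with the sign chosen so that $\|\alpha\|_v\ge\nu$. Since $\|\alpha\|_u<2$ for $u\ne v,w$, we have $S(\alpha)\subseteq\{v,w\}$. Now $\alpha\notin k_v$ because $\eta\notin k_v$, and $\tau\alpha\ne\alpha$ because $\tau\xi\ne\xi$. Also $\alpha\notin k_w$, because $\|\alpha\|_{\rho_wv}<2\le\|\alpha\|_v$. By Lemma \ref{two}, $\alpha$ generates $K$, and
\[
H(\alpha)^s\le2^{s-2}(\lambda+\nu)(1+\nu)\le2^sX.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{half}}

By \eqref{real} we may assume that $K$ is a CM-field or is exceptional. We may also assume that $\mu$ has the least height among the integers of $K$ that are not totally real. Put
\[
b_u=\max\{1,\|\mu\|_u\},\qquad M=\prod_ub_u=H(\mu)^s.
\]
We need an integral generator $\alpha$ with $H(\alpha)^s\le XM^{1/2}$. As in \cite{AVW}, it will be either $\xi$ or $\mu\xi$ for an integer $\xi$ given by Minkowski's theorem. The gain comes from the choice of convex body.

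Let $K$ be a CM-field, so that $k_u=F$ for all $u$. Fix a place $v$, put $R=XM^{1/2}$, and apply Lemma \ref{mink} to
\[
E_v=\{x+iy:b_v^2x^2+y^2<R^2\},\qquad E_u=\{x+iy:b_u^2x^2+y^2<1\}\quad(u\ne v).
\]
Take $\alpha=\xi$ if $\xi\notin F$, and $\alpha=\mu\xi$ if $\xi\in F$. In both cases $\alpha\notin F$, $\|\alpha\|_v\le R$, and $\|\alpha\|_u<1$ for $u\ne v$. Lemma \ref{one} completes this case.

Now let $K$ be exceptional. Among the places at which $\mu$ is not real, choose $v$ with $\|\mu\|_v$ largest. Choose $w$ with $\rho_w\ne\rho_v$. If $\mu$ is real at $w$, then $\rho_w\mu=\mu$, so $\mu$ is not real at $\rho_wv$. In either case $\mu$ is non-real at two or more places. From $\prod_u\|\mu\|_u\ge1$ we deduce that
\begin{equation}\label{muv}
\|\mu\|_v\ge M^{-1/2}.
\end{equation}
The place $w'=\rho_vw$ also satisfies $\rho_{w'}\ne\rho_v$. After interchanging $w$ and $w'$ if necessary, we may suppose that $b_w\le b_{w'}$. Lemma \ref{mink} gives a nonzero $\xi\in O_K$ with
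\[
\|\xi\|_v\le X(b_vb_w)^{-1/2},\qquad\|\xi\|_w<M^{1/2},\qquad\|\xi\|_u<b_u^{-1/2}\quad(u\ne v,w).
\]
As $H(\xi)^s\le XM^{1/2}$, we are done if $\xi$ generates $K$.

Otherwise $\xi$ generates a subfield of index $2$, by Lemma \ref{two}. It is therefore not totally real, and $H(\xi)^s\ge M$ by the choice of $\mu$. Types II and III would give $H(\xi)^s\le\|\xi\|_w^2<M$. So $\xi$ has type I, and $\|\xi\|_w=\|\xi\|_{w'}<b_w^{-1/2}$. It follows that $\|\xi\|_v=H(\xi)^s\ge M$. By \eqref{muv}, the integer $\alpha=\mu\xi$ satisfies
\[
\|\alpha\|_u<b_u^{1/2}\le M^{1/2}\le\|\alpha\|_v\le Xb_v^{1/2}\qquad\text{for all }u\ne v.
\]
Hence $S(\alpha)=\{v\}$ and $H(\alpha)^s\le XM^{1/2}$. Since $\alpha\notin k_v$, it generates $K$.

\section{Proof of Theorem \ref{main}}\label{proofmain}

Lemma \ref{nonCM} covers all fields other than CM-fields, and an imaginary quadratic field is generated by $\mu$. It is therefore enough to prove \eqref{refined}. Write $h=H(\mu)$. We prove two bounds that depend on $\Delta_F$ in opposite ways:
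\begin{align}
g_K&\le\bigl(|\Delta_K|/\Delta_F\bigr)^{1/d},\label{boundA}\\
g_K&\le\max\bigl\{2h,\ 3(2h)^{1/e}\Delta_F^{1/d}\bigr\}.\label{boundB}
\end{align}
If $g_K>2h$, multiplying them gives
\[
g_K^2\le3\sqrt2\,h^{1/e}|\Delta_K|^{1/d}=\frac{3\pi}{\sqrt2}\,h^{1/e}c_K^2<9h^{1/e}c_K^2,
\]
as required.

For \eqref{boundA}, consider the map $\xi\mapsto\xi-\bar\xi$ on $O_K$. Its kernel $O_F$ has covolume $\Delta_F^{1/2}$ in $\R^s$. Its image is therefore a lattice in $(i\R)^s$ of covolume $D=(|\Delta_K|/\Delta_F)^{1/2}$. By Minkowski's theorem, the image contains an element $\alpha\ne0$ of absolute value at most $D$ at one place and less than $1$ at the others. This element is not in $F$, so it generates $K$ by Lemma \ref{one}, and $H(\alpha)^s\le D$.

For \eqref{boundB} we look for a generator $\mu+x$ with $x\in O_F$. Put $b_v=\max\{1,\|\mu\|_v\}$, choose $w$ with $b_w$ largest, and set
\[
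R=\max\bigl\{1,\ (3/2)^s(2h)^{s/e}h^{-s}\Delta_F^{1/2}\bigr\}.
\]
Let $\mathcal S$ be the set of $x\in O_F$ with $\|x\|_w\le Rb_w$ and $\|x\|_v\le b_v$ for $v\ne w$. The box with half these side lengths has volume $Rh^s$. By averaging, one of its translates contains at least $Rh^s\Delta_F^{-1/2}$ points of $O_F$. Subtracting one of these points from all of them, we find that
\begin{equation}\label{many}
\#\mathcal S\ge(3/2)^s(2h)^{s/e}.
\end{equation}

Suppose that $\mu+x$ does not generate $K$. Then $\sigma_w$ agrees on $\mu+x$ with another embedding. This is not $\bar\sigma_w$, so it belongs to a place $v\ne w$. Taking real parts gives
\begin{equation}\label{coset}
\sigma_wx-\sigma_vx=\operatorname{Re}(\sigma_v\mu-\sigma_w\mu).
\end{equation}
Fix $v$. Any two solutions of \eqref{coset} differ by an element of the proper subfield $k=\{y\in F:\sigma_wy=\sigma_vy\}$, whose degree $r$ is at most $s/e$.

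Over each place of $k$ lie $s/r\ge2$ places $u$ of $F$. Among them select one with $b_u$ least; we can always take it different from $w$. The product of the $r$ selected numbers $b_u$ is at most $(h^s)^{r/s}=h^r$. So, after one solution has been subtracted, the solutions of \eqref{coset} in $\mathcal S$ become elements of $O_k$ in a box of volume at most $(2h)^r$. By Lemma \ref{box} there are at most $(2h)^r+1\le\frac32(2h)^{s/e}$ of them.

There are $s-1<(3/2)^{s-1}$ choices for $v$. By \eqref{many}, some $x\in\mathcal S$ solves none of the equations \eqref{coset}. Then $\mu+x$ generates $K$ and $H(\mu+x)^s\le2^sRh^s$. This is \eqref{boundB}.

\section{Proof of Theorem \ref{sharp2}}\label{proofsharp2}

Fix a totally real field $k$ of degree $r=d/4$, and write $N$ for the norm from $k$ to $\Q$. If $4/3<\beta\le2$, take $F=k(\sqrt m)$ in Section \ref{exCM}, where $m\asymp a^{2/\beta-1}$ is a prime unramified in $k$. Then $\Delta_F\asymp m^r$, and \eqref{ex1} gives $H(\mu)\asymp c_K^\beta$ and $g_K\gg H(\mu)\gg H(\mu)^{1/4}c_K$.

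Now let $\beta\le4/3$. We use Section \ref{exbi} with $L=B^{2/\beta-3/2}$. By \eqref{ex2} we have $H(\mu)\asymp c_K^\beta$ and $H(\mu)\ll H(\mu)^{1/4}c_K$.

There are $\gg(BL)^{2r}$ pairs $(b,c)$ satisfying \eqref{bc}. Indeed, by Lemma \ref{box} an ideal $\mathfrak a$ has $O(Z^r/N\mathfrak a)$ nonzero elements with all conjugates at most $Z$ in absolute value. So among the pairs of the required size, the proportion with $\mathfrak p^2\mid bc$ is $O(N\mathfrak p^{-2})$, uniformly in the prime ideal $\mathfrak p$. The proportion with $bc$ not coprime to $B$ is $O(1/B)$. The claim follows on treating the primes of bounded norm by the Chinese remainder theorem.

Let $\G$ be the set of quotients $\gamma=c/b$. A quotient determines $b$ up to a unit with bounded conjugates, so $\#\G\gg(BL)^{2r}$. By Lemma \ref{box},
\begin{equation}\label{farey}
\text{a box of volume $V$ contains $O(B^{2r}V+1)$ elements of $\G$.}
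\end{equation}
Put $\delta=(\log B)^{-2r-2}$. Call $\gamma\in\G$ \emph{bad} if the product in \eqref{t1} is at most $\delta(B^2L)^r$ for some $z,t\in O_k$ with $t\ne0$. If $\gamma$ is not bad, then \eqref{ex2}, \eqref{t0} and \eqref{t1} give
\[
g_K\gg\delta^{1/(2r)}(B^2L)^{1/2}\gg(\log B)^{-2}H(\mu)^{1/4}c_K.
\]
So it suffices to show that the number of bad $\gamma$ is $o((BL)^{2r})$.

Given a bad $\gamma$, put $\omega=z/t$ and $q=|N(t)|$. Let $D_u$ be the largest power of $2$ not exceeding $1+|\omega_u|/L$, and put $D=\prod_uD_u$. The larger of the two numbers $|z_u\pm t_u\sqrt{\gamma_u}|$ is $\asymp|t_u|D_uL$. Using first only this larger number for each $u$, and then both numbers, we obtain
\begin{equation}\label{twocond}
qD\ll\delta B^r,\qquad\prod_u|\gamma_u-\omega_u^2|\le\delta L^rq^{-2}.
\end{equation}

Fix the ideal $(t)$, the numbers $D_u$, and $\omega$. Each $\gamma_u$ lies in $[L^2/2,2L^2]$. Split this interval into $O(\log B)$ intervals $J$, each of which either has length at most $(BL)^{-2r}$ or satisfies
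\[
|J|\ll D_u^{-2}|x-\omega_u^2|\quad\text{for all }x\in J.
\]
If $|\omega_u|>2L$, the whole interval will do. Otherwise $D_u\le2$, and we cut at the points $\omega_u^2\pm2^j$. The $\gamma$ satisfying \eqref{twocond} then lie in $O((\log B)^r)$ boxes, each of volume $O(\delta L^r(qD)^{-2}+B^{-2r})$. By \eqref{farey} and the first inequality in \eqref{twocond}, their number is
\[
\ll(\log B)^r\,\delta B^{2r}L^r(qD)^{-2}.
\]
By Lemma \ref{box} there are $O(qDL^r)$ choices for $\omega\in(t)^{-1}$. There are $O((\log B)^r)$ choices for the $D_u$. Finally, the sum of $1/q$ over the ideals of norm $q\ll B^r$ is $O(\log B)$. Hence the number of bad $\gamma$ is $O(\delta(\log B)^{2r+1}(BL)^{2r})$, which completes the proof.

\section{Proof of Theorem \ref{sharpe}}

For both \eqref{boundA} and \eqref{boundB} to be sharp, $K/F$ must be much less ramified than the size of $\mu$ suggests. We take $\mu=\sqrt{-n}$ and construct $F$ so that it absorbs most of the ramification at $n$. The field $F$ will come from a typical polynomial in a suitable congruence class. Our use of quantitative non-divergence to locate integer polynomials with prescribed roots follows an idea of Beresnevich, Bernik and G\"otze \cite{BBG}. In this section implied constants depend only on $e$.

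\subsection{Two auxiliary results}
The tail estimate of Bhargava, Shankar and Wang \cite[Theorem 5]{BSW} implies that there is $\ep=\ep(e)\in(0,1)$ with the following property.
\begin{enumerate}
\item[(T)] The number of polynomials in $\Z[x]$ of degree $e$, with coefficients $O(Y)$, whose discriminant is divisible by the square of a prime greater than $Y^{1/4}$, is $O(Y^{e+1-\ep})$.
\end{enumerate}

Let $\mathcal V$ be the space of real polynomials of degree less than $e$, with the Euclidean norm $|P|$ of the coefficient vector. Put $\Omega=\prod_{i=1}^e[i,i+\frac12]$. For $\theta\in\Omega$ and $R\in[1,\infty)^e$ define
\[
\|P\|_{R,\theta}=\max_iR_i|P(\theta_i)|,
\]
and let $R^{(j)}$ be the product of the $j$ largest $R_i$. Interpolation shows that $|P|\ll\|P\|_{R,\theta}$.

\begin{lemma}\label{KM}
There is $\kappa=\kappa(e)\in(0,1]$ such that the following holds. Let $\Gamma\subset\mathcal V$ be a lattice and put $\varrho=(R^{(e)}\det\Gamma)^{1/e}$. Suppose that $R^{(j)}\det\Gamma'\gg\varrho^j$ for each $j$ and each subgroup $\Gamma'\subseteq\Gamma$ of rank $j$. Then, for $0<\delta<1$ and all $\theta\in\Omega$ outside a set of measure $O(\delta^\kappa)$, the lattice $\Gamma$ has a basis whose members satisfy $\|P\|_{R,\theta}\le\varrho/\delta$.
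\end{lemma}

\begin{proof}
We use the theorem of Kleinbock and Margulis \cite[Theorem 5.2]{KM}, which applies to polynomial maps by \cite[Section 3]{BKM}, in the following form. Let $U\subset\R^e$ be a ball. Let $\phi(\theta)$ be an $e\times e$ matrix of polynomials of degree less than $e$, invertible on the concentric ball with $3^e$ times the radius. Suppose that $\sup_U\det(\phi(\theta)\Gamma')\gg1$ for all nonzero subgroups $\Gamma'\subseteq\Z^e$. Then $\phi(\theta)\Z^e$ has a nonzero vector shorter than $t$ only on a subset of $U$ of relative measure $O(t^a)$, where $a=a(e)>0$.

Identify $\Gamma$ with $\Z^e$ and take $\phi(\theta)P=\varrho^{-1}(R_iP(\theta_i))_i$. Cover $\Omega$ by a fixed finite set of balls whose dilates avoid the hyperplanes $\theta_i=\theta_{i'}$. Let $P_1,\dots,P_j$ be a basis of $\Gamma'$, and let $I$ index the $j$ largest $R_i$. Then
\[
\det(\phi(\theta)\Gamma')\ge\varrho^{-j}R^{(j)}\bigl|\det(P_l(\theta_i))_{l\le j,\ i\in I}\bigr|.
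\]
The last determinant is a polynomial in $\theta$. Its coefficients include, up to sign, all $j\times j$ minors of the coefficient matrix of the $P_l$. Its supremum on each ball is therefore $\gg\det\Gamma'$, and the theorem applies.

The lattice $\phi(\theta)\Gamma$ has covolume $\asymp1$ on $\Omega$. If it has no nonzero vector shorter than $t$, then by Minkowski's second theorem it has a basis of vectors of length $O(t^{1-e})$. The lemma follows.
\end{proof}

\subsection{A family of polynomials}
Let $Y$ be large. Choose distinct primes $\ell_1,\ell_2$ between $Y^{\ep/(10e)}$ and $2Y^{\ep/(10e)}$, and put
\[
n=\ell_1\ell_2,\qquad h_1=\lfloor e/2\rfloor,\qquad h_2=e-1-h_1.
\]
There are $\gg n^{(e-1)/2}$ pairs $(q_1,q_2)$ in which $q_j$ is a monic squarefree polynomial of degree $h_j$ modulo $\ell_j$. Let $c>0$ be a small constant. At most $(3c\sqrt n)^{e-1}$ nonzero $P\in\Z[x]$ have $\deg P\le e-2$ and $|P|\le c\sqrt n$. Each of them is nonzero modulo $\ell_j$, and so has at most $2^e$ monic divisors modulo $\ell_j$. We can therefore fix $(q_1,q_2)$ such that
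\begin{equation}\label{qchoice}
|P|\gg\sqrt n\quad\text{if $P\ne0$, $\deg P\le e-2$ and $q_j\mid P\bmod\ell_j$ for $j=1,2$}.
\end{equation}
Choose a monic $r_j$ of degree $e-2h_j$ with $q_jr_j$ squarefree modulo $\ell_j$, and lift $q_j,r_j$ to monic polynomials over $\Z$.

Let $\ell_0>e$ be a constant, to be fixed shortly, and put $W=n^2\prod_{\ell\le\ell_0}\ell$, where $\ell$ runs over primes. Choose a monic $f_0\in\Z[x]$ of degree $e$ such that
\begin{enumerate}
\item[(a)] $f_0\equiv q_j^2r_j+\ell_j\pmod{\ell_j^2}$ for $j=1,2$;
\item[(b)] $f_0$ is squarefree modulo each prime $\ell\le\ell_0$;
\item[(c)] $f_0$ is irreducible modulo $2$, and has an irreducible factor of degree $e-1$ modulo $3$.
\end{enumerate}
By averaging, there is a prime $T\in[Y,2Y]$ that is the leading coefficient of only $O(Y^{e-\ep}\log Y)$ of the polynomials in (T). Put $f_\theta=T\prod_i(x-\theta_i)$, and for a box $Q\subseteq\Omega$ put $Q^*=\{f_\theta:\theta\in Q\}$. The set $Q^*$ is a convex polytope in $Tx^e+\mathcal V$, since it is cut out by sign conditions at the endpoints of the sides of $Q$. The Vandermonde determinant gives $\vol Q^*\asymp T^e\vol Q$.

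With $\Gamma_0=\mathcal V\cap\Z[x]$, our family is
\[
\F=\Omega^*\cap(Tf_0+W\Gamma_0),\qquad\#\F\asymp(T/W)^e.
\]
We claim that at least half of the $f\in\F$ satisfy
\begin{equation}\label{sqfree}
\ell^2\nmid\disc f\quad\text{for all primes }\ell\nmid n.
\end{equation}
Primes $\ell\le\ell_0$ are covered by (b). The discriminant is a squarefree polynomial in the coefficients. So for $\ell_0<\ell\le Y^{1/4}$ with $\ell\nmid n$, the condition $\ell^2\mid\disc f$ selects a proportion $O(\ell^{-2})$ of the residue classes modulo $\ell^2$. Since $W\ell^2=o(T)$, it also selects a proportion $O(\ell^{-2})$ of $\F$. We fix $\ell_0$ so that these proportions sum to less than $1/4$. The primes $\ell>Y^{1/4}$ exclude only $o(\#\F)$ polynomials, by the choice of $T$ and because $W^e\ll Y^{2\ep/5}$. This proves the claim.

\subsection{Choice of a polynomial}
Let $\Gamma_1$ consist of the $P\in\Gamma_0$ whose coefficient of $x^{e-1}$ is divisible by $T$. Let $\Gamma_n$ consist of the $P\in\Gamma_1$ with $q_j\mid P\bmod\ell_j$ for $j=1,2$. For $m\in\{1,n\}$ we have $\det\Gamma_m\asymp Tm^{(e-1)/2}$. By \eqref{qchoice} and $T>\sqrt n$, the nonzero elements of $\Gamma_m$ have length $\gg\sqrt m$. Its subgroups of rank $j$ therefore have determinant $\gg m^{j/2}$.

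Call $(m,R)$ \emph{admissible} if $m\in\{1,n\}$, each $R_i$ lies in $\{1,2,4,\dots\}$, and
\[
\min_iR_i\le2\sqrt m,\qquad T^{e-1}\sqrt m\le R_1\cdots R_e\le2T^{e-1}\sqrt m.
\]
There are $O((\log Y)^e)$ admissible pairs. Put $\delta=(\log Y)^{-(e+1)/\kappa}$.

\begin{lemma}\label{choice}
For large $Y$ there is $f=f_\theta\in\F$ satisfying \eqref{sqfree} such that, for every admissible $(m,R)$, the lattice $\Gamma_m$ has a basis with
\begin{equation}\label{basis}
\|P\|_{R,\theta}\ll T\sqrt m/\delta.
\end{equation}
\end{lemma}

\begin{proof}
Fix an admissible pair. It suffices to show that \eqref{basis} fails for a proportion $O(\delta^\kappa)$ of $\F$. For $j<e$ we have $R^{(j)}\ge(R^{(e-1)})^{j/(e-1)}\gg T^j$. Thus Lemma \ref{KM} applies to $\Gamma_m$, with $\varrho\asymp T\sqrt m$. It also applies to $\Gamma_0$, with $\varrho=(R^{(e)})^{1/e}\ll(T^{e-1}\sqrt n)^{1/e}$.

Divide $\Omega$ into cells by cutting its $i$th side into $R_i$ equal parts. If $\theta$ and $\theta'$ lie in the same cell, then $R_i|P(\theta_i)-P(\theta_i')|\ll|P|$, and so
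\begin{equation}\label{cell}
\|P\|_{R,\theta}\asymp\|P\|_{R,\theta'}.
\end{equation}
Call a cell \emph{good} if it contains a point at which the conclusion of Lemma \ref{KM} holds for both $\Gamma_m$ and $\Gamma_0$. The other cells have total measure $O(\delta^\kappa)$. By \eqref{cell}, the bound \eqref{basis} holds throughout each good cell.

Let $Q$ be a good cell with center $\theta$. At the endpoints of its $i$th side we have $|f_\theta|\gg T/R_i$. By \eqref{cell}, $Q^*$ therefore contains $f_\theta+P$ whenever $\|P\|_{R,\theta}$ is at most a small constant times $T$. On the other hand, $W\Gamma_0$ has a basis of norm
\[
\ll W(T^{e-1}\sqrt n)^{1/e}/\delta=o(\delta T).
\]
So $Q^*-f_\theta$ contains $\delta^{-1}\Pi$, where $\Pi$ is a fundamental parallelepiped of $W\Gamma_0$ centered at $0$. By convexity, the union of the sets $f+\Pi$ with $f\in\F\cap Q^*$ lies between the dilates of $Q^*$ about $f_\theta$ by the factors $1-\delta$ and $1+\delta$. Hence
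\[
\#(\F\cap Q^*)=(1+O(\delta))\,W^{-e}\vol Q^*.
\]
The same formula holds for $\Omega$ in place of $Q$, since $W=o(\delta T)$. The members of $\F$ are irreducible by (c), so each belongs to only one cell. Summing over the good cells, we see that they account for all but a proportion $O(\delta^\kappa)$ of $\F$.
\end{proof}

\subsection{The totally real field}
Take $f=f_\theta$ from Lemma \ref{choice}, let $\vartheta$ be a root, and put $F=\Q(\vartheta)$. We write $y_i$ for the image of $y\in F$ under $\vartheta\mapsto\theta_i$. By (c) the Galois group of $f$ is doubly transitive, so $\Q$ is the only proper subfield of $F$.

Write $f(x)/(x-\vartheta)=Tx^{e-1}+\zeta_1x^{e-2}+\dots+\zeta_{e-1}$. The numbers $1,\zeta_1,\dots,\zeta_{e-1}$ span an order of discriminant $\disc f$ (see \cite{BM}), which agrees with $\Z[\vartheta]$ locally at the primes other than $T$. It is maximal at $\ell_1$ and $\ell_2$ by (a) and Dedekind's criterion, and at all other primes by \eqref{sqfree}. Thus it equals $O_F$, and $\Delta_F\asymp T^{2e-2}$. The primes over $\ell_j$ corresponding to factors of $q_j$ have ramification index $2$, and those corresponding to factors of $r_j$ are unramified. By Euler's formula for the dual basis, the inverse different of $F$ is
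\[
\{P(\vartheta)/f'(\vartheta):P\in\Gamma_1\}.
\]

For $m\in\{1,n\}$ let $\Lambda_m=\{y\in F:my^2\in O_F\}$. This is a fractional ideal containing $O_F$, and $\Lambda_1=O_F$.

\begin{lemma}\label{lower}
If $m\in\{1,n\}$ and $y\in\Lambda_m\setminus\Q$, then
\[
\prod_{i=1}^e\max\{1,\sqrt m\,|y_i|\}\gg\delta^{2e}\,T^{e-1}\sqrt m.
\]
\end{lemma}

\begin{proof}
Let $0\ne z\in\Lambda_m$ and $P\in\Gamma_m$. The valuation of $z$ can be negative only at a ramified prime dividing $m$. There it is at least $-1$, while the valuation of $P(\vartheta)$ is at least $1$. So $zP(\vartheta)/f'(\vartheta)$ lies in the inverse different, and its trace is an integer. This trace is nonzero for some member $P$ of any basis of $\Gamma_m$. Since $|f'(\theta_i)|\asymp T$, it follows from \eqref{basis} that
\begin{equation}\label{noshort}
\max_i\sqrt m\,|z_i|/R_i\gg\delta\quad\text{for every admissible }(m,R).
\end{equation}
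Fix an integer $Z\asymp1/\delta$ such that the left side always exceeds $1/Z$.

Put $b_i=\max\{1,\sqrt m|y_i|\}$, and suppose for ease of notation that $|y_1|$ is the least of the $|y_i|$. If $b_1\le\sqrt m/Z$, let $z=y$. Otherwise use Dirichlet's theorem to choose $z=ay-a'$, with integers $a'$ and $1\le a\le Z$, such that $|z_1|\le1/Z$. In both cases $0\ne z\in\Lambda_m$ and
\[
\sqrt m\,|z_1|\le\min\{b_1,\sqrt m/Z\},\qquad\sqrt m\,|z_i|\le3Zb_i\quad(i\ge2).
\]
Let $R_1$ be the least power of $2$ with $R_1\ge\min\{Zb_1,\sqrt m\}$. For $i\ge2$, let $R_i$ be the least power of $2$ with $R_i\ge3Z^2b_i$. Then $R_1\le2\sqrt m$, and $\sqrt m|z_i|\le R_i/Z$ for all $i$.

If $\prod_iR_i\le2T^{e-1}\sqrt m$, we could make $(m,R)$ admissible by doubling $R_2$ as often as needed. This would contradict \eqref{noshort} and the choice of $Z$. Therefore $(6Z^2)^e\prod_ib_i\ge\prod_iR_i>2T^{e-1}\sqrt m$.
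\end{proof}

\subsection{The CM-field}
Put $\mu=\sqrt{-n}$ and $K=F(\mu)$, so that $e(K)=e$ and $H(\mu)=\sqrt n$. The odd primes of $F$ that ramify in $K$ are those at which $n$ has odd valuation. They correspond to the factors of $r_1$ and $r_2$. Hence
\[
|\Delta_K|\asymp\Delta_F^2\,\ell_1^{e-2h_1}\ell_2^{e-2h_2}\asymp T^{4e-4}n,\qquad c_K^e\asymp T^{e-1}n^{1/4}.
\]
In particular $H(\mu)\le c_K$ for large $Y$.

Let $\alpha$ be an integral generator of $K$. Then $2\alpha=x+y\mu$ with $x\in O_F$ and $0\ne y\in\Lambda_n$, and
\[
H(\alpha)^e\gg\prod_{i=1}^e\max\{1,\ |x_i|,\ \sqrt n\,|y_i|\}.
\]
If $y\notin\Q$, this is $\gg\delta^{2e}T^{e-1}\sqrt n$ by Lemma \ref{lower} with $m=n$.

If $y\in\Q$, then $y$ is a nonzero integer and $x\notin\Q$. Let $|x_j|$ be the least of the $|x_i|$, and let $a$ be an integer nearest to $x_j$. Then $|x_i-a|\le2|x_i|+\frac12$ for all $i$, and Lemma \ref{lower} with $m=1$ gives
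\[
H(\alpha)^e\gg\sqrt n\prod_{i\ne j}\max\{1,|x_i|\}\gg\sqrt n\prod_{i=1}^e\max\{1,|x_i-a|\}\gg\delta^{2e}T^{e-1}\sqrt n.
\]

Since $T^{e-1}\sqrt n\asymp H(\mu)^{1/2}c_K^e$, we conclude that $g_K\gg\delta^2H(\mu)^{1/(2e)}c_K$. As $\log H(\mu)\asymp\log Y$, the theorem follows with any $A>2(e+1)/\kappa$.

\end{document}
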